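\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\calT}{{\cal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\par\medskip}

\begin{document}

\title{Unstable Tori with Convergent Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the relation between convergence of the Birkhoff normal form at an invariant torus and integrability. For any nonzero frequency vector and any torsion which is not quasi-convex we construct a real-analytic Hamiltonian such that the normal form converges while the torus is Lyapunov unstable. This disproves a conjecture of de la Llave and Saprykina. In three or more degrees of freedom the normal form can even be a nondegenerate quadratic polynomial of any indefinite signature. The divergent normalizing series is written down explicitly.
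\end{abstract}

\section{Introduction}

Consider angles $x\in\mT^n=\mR^n/2\pi\mZ^n$ and actions $y\in\mR^n$, $n\ge 2$, with the symplectic structure $dy\wedge dx$. The equations
\begin{equation}
\label{ham}
  \dot x=\partial_y H,\quad \dot y=-\partial_x H,\qquad
  H(x,y)=\la\omega,y\ra+O_2(y)
\end{equation}
have the invariant torus $\calT=\mT^n\times\{0\}$ with frequency vector $\omega$. Here $\la\,,\ra$ is the Euclidean inner product. Throughout the paper $\omega\ne0$ and $H$ is real-analytic near $\calT$.

A formal power series $N(y)$ is called a (Birkhoff) normal form of $H$ if
\begin{equation}
\label{HJ}
  H\big(x,\,y+\partial_x S(x,y)\big)=N(y)
\end{equation}
for some formal series $S=O_2(y)$ whose coefficients are real-analytic on $\mT^n$. The series $S$ generates the normalizing transformation. The normal form exists if $\omega$ is Diophantine, and there is at most one if $\omega$ is nonresonant \cite{EFK,FF}.\footnote{In our examples the coefficients of $S$ are trigonometric polynomials, and (\ref{HJ}) holds without arithmetic conditions on $\omega$.} We write
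\begin{equation}
\label{N}
  N(y)=\la\omega,y\ra+\frac12\la Ay,y\ra+O_3(y).
\end{equation}
The symmetric matrix $A$ is the torsion. It is called quasi-convex if the form $\la Av,v\ra$ is definite on the hyperplane $\omega^\perp$.

If some normalizing transformation converges, a neighborhood of $\calT$ is foliated by invariant tori. Then $\calT$ is Lyapunov stable and $N$ converges. Eliasson asked whether $N$ can diverge, and whether it can converge for a nonintegrable system, see \cite{EFK}. The first question is answered by the results of P\'erez-Marco \cite{PM} and Krikorian \cite{Kri}: divergence is typical.

As for the second question, Bruno \cite{Bru} and R\"ussmann \cite{Rus} showed that the normalization converges if $\omega$ is Diophantine and $N$ is a function of $\la\omega,y\ra$ (for tori see \cite{EFK}). In the opposite direction, Farr\'e and Fayad \cite{FF} found for $n\ge3$ unstable tori with polynomial normal forms. The torsion in these examples has rank 2, so it is degenerate. Krikorian \cite[Section 1.1]{Kri} asked whether a nondegenerate convergent normal form implies integrability. De la Llave and Saprykina proved a result of this kind for tori with zero frequency and proposed the following.
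\medskip

{\bf Conjecture} (\cite[Section 1.4]{LS}). {\it If $N$ converges and $\det A\ne0$, then there is a convergent normalizing transformation.}
\medskip

Our aim is to find
\begin{itemize}
\item pairs $(\omega,A)$ for which convergence of $N$ is compatible with instability,
\item a geometric property of $N$ which is responsible for this phenomenon.
\end{itemize}

\section{Main results}

\subsection{Prescribed frequency and torsion}

\begin{theo}
\label{theo:main}
Let $\omega\in\mR^n\setminus\{0\}$, $n\ge2$, and let $A$ be a real symmetric matrix which is not quasi-convex, i.e.,
\begin{equation}
\label{null}
  \la\omega,v\ra=\la Av,v\ra=0\quad\mbox{for some } v\in\mR^n\setminus\{0\}.
\end{equation}
Then there exists a real-analytic Hamiltonian (\ref{ham}) which has a convergent normal form (\ref{N}) and for which $\calT$ is Lyapunov unstable.
\end{theo}

For any $\omega$ there are nondegenerate matrices satisfying (\ref{null}).

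\begin{cor}
The conjecture of de la Llave and Saprykina is false for every $n\ge2$ and every nonresonant, in particular every Diophantine, frequency vector.
\end{cor}

For $n\ge3$ condition (\ref{null}) holds on a nonempty open set of pairs $(\omega,A)$. If $A$ has at least two positive and two negative eigenvalues, it holds for all $\omega$. Thus a condition on $(\omega,A)$ can save the conjecture only if it implies quasi-convexity.

\subsection{Quadratic normal forms}

For rational matrices the term $O_3(y)$ in (\ref{N}) is often unnecessary.

\begin{theo}
\label{theo:quad}
Let $A$ be a nondegenerate rational symmetric matrix such that $\la Ae,e\ra=0$ for some $e\in\mQ^n\setminus\{0\}$. Suppose the form $\la Av,v\ra$ takes both signs on $\omega^\perp$. Then
$$
  N=\la\omega,y\ra+\frac12\la Ay,y\ra
$$
is a normal form of a real-analytic Hamiltonian for which $\calT$ is Lyapunov unstable.
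\end{theo}

For $n\ge5$ the vector $e$ exists automatically by Meyer's theorem. For $n\ge3$ diagonal matrices with entries $\pm1$ give examples of every indefinite signature. The simplest one is
$$
  N=\la\omega,y\ra+\frac12(y_1^2+y_2^2-y_3^2),\qquad \omega_1^2+\omega_2^2>\omega_3^2.
$$

Theorems \ref{theo:main} and \ref{theo:quad} are proved in Section \ref{sec:ruled}.

\subsection{Ruled functions}

Both theorems follow from a statement on functions whose level sets consist of straight lines.

\begin{dfn}
\label{dfn:ruled}
A real-analytic germ (\ref{N}) is said to be ruled if there are a real-analytic function $u(y)$ with $u(0)=0$, $\nabla u(0)\ne0$, and a real-analytic curve $k(u)$ in $\mR^n$ such that
\begin{equation}
\label{R1}
  \la k(u(y)),\nabla u(y)\ra=\la k(u(y)),\nabla N(y)\ra=0,
\end{equation}
and for some integer $q\ge1$
\begin{equation}
\label{R2}
  k(u)=v+u^qv_1+O(u^{q+1}),\qquad v\ne0,\quad \la v_1,\omega\ra\ne0.
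\end{equation}
A small real value of $u$ is called resonant if $k(u)$ is proportional to an integer vector.
\end{dfn}

\begin{theo}
\label{theo:ruled}
Let $N$ be ruled, and let $u_1,u_2,\ldots$ be distinct nonzero resonant values having $0$ as a limit point. Then there are a compact neighborhood $M$ of $\calT$ and a Hamiltonian (\ref{ham}), real-analytic near $M$, with the following properties.

(1) $N$ is a normal form of $H$.

(2) $H$ is a function of $n-1$ independent Poisson commuting real-analytic functions $c_1,\ldots,c_{n-1}$ which vanish on $\calT$.

(3) In each level set $M\cap\{c_1=u_j\}$ the points whose forward trajectories leave $M$ are dense. In particular, $\calT$ is Lyapunov unstable.

(4) If all $u_j$ are positive, there is a real-analytic symplectic embedding $(x,y)\mapsto(\xi,\eta)$ of $M\cap\{c_1<0\}$ into $\mT^n\times\mR^n$ such that $H=N(\eta)$.
\end{theo}

The proof occupies Sections \ref{sec:H} and \ref{sec:dyn}.

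Ruled functions are related to the classical mechanism of fast drift in nonsteep systems \cite{Nek}. We call a piece of a hypersurface a channel with direction $m\in\mZ^n\setminus\{0\}$ if on this piece
$$
  \la m,\nabla N\ra=\la N''m,m\ra=0.
$$
In three degrees of freedom an accumulation of channels is sufficient for Theorem \ref{theo:ruled}.

\begin{prop}
\label{prop:chan}
Let $n=3$ and let $N$ be a real-analytic germ (\ref{N}) such that $\la Av,v\ra$ takes both signs on $\omega^\perp$. Suppose there are points $y^{(j)}\to0$ which lie on channels with pairwise nonproportional directions $m_j$. Then $N$ is ruled, and its nonzero resonant values accumulate at $0$.
\end{prop}

\subsection{Coexistence of integrability and diffusion}

In the proofs of Theorems \ref{theo:main} and \ref{theo:quad} the numbers $u_j$ are all the small positive rationals. Hence the system is analytically conjugate to $N$ on one side of the hypersurface $c_1=0$, while on the other side an open dense set of trajectories leaves $M$.

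Farr\'e and Fayad \cite{FF} asked whether diffusion can coexist in an analytic system with nondegenerate integrability on an open set. For $\det A\ne0$ we obtain such coexistence locally. A global version is proved in Section \ref{sec:entire}.

\begin{theo}
\label{theo:global}
For any $n\ge3$ there are real entire functions $H(x,y)$ and $N(y)$ with the following properties.

(1) The frequency map $\nabla N$ is a diffeomorphism of $\mR^n$ onto a half-space.

(2) A real-analytic symplectic diffeomorphism of the domain $\{y_3<0\}\subset\mT^n\times\mR^n$ transforms $H$ to $N$.

(3) A residual set of points of $\{y_3>0\}$ have unbounded forward trajectories.
\end{theo}

The closest earlier work is \cite{FF}. We take from it the idea of placing one harmonic on each of infinitely many parallel resonances, as well as the increasing powers of a conserved quantity which make the formal normalization possible for any $\omega$. The Hamiltonians in \cite{FF} are affine in the actions along a fixed rational subspace which contains all the Fourier modes. Theorem \ref{theo:global} is a simple modification of these examples. We also note that for $n=3$ the substitution $H\mapsto H+H^2$ in \cite{FF} already gives a nondegenerate torsion, although a very special one.

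A fixed rational subspace is not enough for Theorems \ref{theo:main} and \ref{theo:quad}. For $n=3$ and almost all $(\omega,A)$ satisfying (\ref{null}), the vectors $v$ lie in no rational plane. Moreover, a form of signature $(n-1,1)$ vanishes on no plane at all. We replace the subspace by the cone over an analytic curve and define $H$ implicitly.

Unstable tori with a prescribed normal form were constructed in the smooth category by Douady \cite{Dou}. Recently Fayad, Paradela, Saprykina and M.-Seara \cite{FPSS} obtained unstable tori by analytic perturbations which preserve the normal form up to a given finite order. Here we need to control all orders.

Our normal forms are never steep, since they are constant on straight lines. We make no claim about the conjecture for steep, in particular quasi-convex, normal forms.

\section{The Hamiltonian and its normal form}
\label{sec:H}

\subsection{Adapted coordinates}

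Let $N$ satisfy the assumptions of Theorem \ref{theo:ruled}. By (\ref{R1}) the functions $u$ and $N$ are first integrals of the vector field $k(u(y))$. Therefore its trajectories are straight lines.

The vector $\nabla u(0)$ is nonzero and orthogonal to $v$. Hence the hyperplane $v^\perp$ has a local analytic parametrization $J(c)$, $c=(c_1,\ldots,c_{n-1})$, with $J(0)=0$ and $u(J(c))=c_1$. The map
$$
  \Gamma(c,s)=J(c)+s\,k(c_1)
$$
is a local diffeomorphism, and
\begin{equation}
\label{E}
  u\circ\Gamma=c_1,\qquad N\circ\Gamma=E(c),\quad\mbox{where } E=N\circ J.
\end{equation}

Let $Q_\rho$ be the cube $|c_i|\le\rho$, $|s|\le\rho$. By (\ref{R2}), $k'(u)=u^{q-1}(qv_1+O(u))$. Therefore there are constants $\gamma,\delta>0$ and $r\in(0,1/3)$ such that
\begin{equation}
\label{gamma}
  |\la k'(u),w\ra|\ge\gamma|u|^{q-1}\quad\mbox{for } |u|\le 2r,\ \ |w-\omega|\le\delta.
\end{equation}
After decreasing $r$ we may also assume that $k$ is holomorphic and nonzero near the complex disk $|u|\le3r$, that $\Gamma$ embeds a neighborhood of $Q_{2r}$, and that $|\nabla N-\omega|<\delta/2$ on $\Gamma(Q_{2r})$. We keep only the values $u_j$ with $|u_j|\le r$ and renumber them.

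\subsection{Definition of $H$}

Choose real numbers $\kappa_j\ne0$ such that $m_j=\kappa_jk(u_j)\in\mZ^n$, and put
$$
  \theta_j=\la m_j,x\ra,\qquad
  b_j(u)=-\kappa_j\frac{k(u)-k(u_j)}{u-u_j},\qquad
  f_j(u)=\eps_ju^{j+2}.
$$
The functions $b_j$ are holomorphic for $|u|\le3r$, and
\begin{equation}
\label{key}
  m_j=\kappa_jk(u)+(u-u_j)\,b_j(u),\qquad b_j(u_j)=-\kappa_jk'(u_j).
\end{equation}
Given a small $\mu\in(0,1)$, we take $\eps_j>0$ such that\footnote{Here $|m_j|$ is the sum of the absolute values of the components.}
\begin{gather}
\label{eps1}
  \eps_j\,e^{|m_j|}\Big(1+|\kappa_j|+\max_{|u|\le3r}|b_j(u)|\Big)\le\mu\,2^{-j},\\
\label{eps2}
  \eps_j|\kappa_j|\le2^{-j}|u_j-u_l|\quad\mbox{for all } l<j.
\end{gather}
By (\ref{eps1}) the vector function
$$
  a(x,u)=\sum_{j\ge1}f_j(u)\,b_j(u)\cos\theta_j
$$
is holomorphic for $|\operatorname{Im}x_i|<1$, $|u|<3r$, and satisfies $|a|\le\mu|u|^3$ there.

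By the Cauchy estimates $a$ is $C^1$-small on the real domain if $\mu$ is small. Hence the equation
\begin{equation}
\label{coord}
  y=\Gamma(c,s)+a(x,c_1)
\end{equation}
defines an analytic embedding $(x,c,s)\mapsto(x,y)$ of a neighborhood of $\mT^n\times Q_{2r}$. We use $(x,c,s)$ as (nonsymplectic) coordinates on its image. In these coordinates $\calT=\{c=0,\ s=0\}$. We put
$$
  H=E(c),\qquad M=\{(c,s)\in Q_r\}.
$$
In other words, $H(x,y)$ is determined by the identity
\begin{equation}
\label{defH}
  H\big(x,\,\Gamma(c,s)+a(x,c_1)\big)=E(c).
\end{equation}
Since $a=O(c_1^3)$, we have $H=N(y)+O_3(y)$, so $H$ is of the form (\ref{ham}). For small $\mu$
\begin{equation}
\label{w}
  |\partial_yH-\omega|\le\delta\quad\mbox{on } M.
\end{equation}

\subsection{Normalization}

Consider the series
\begin{equation}
\label{W}
  W(x,u)=\sum_{j\ge1}\frac{f_j(u)}{u-u_j}\sin\theta_j,\qquad
  \sigma(x,u)=\sum_{j\ge1}\frac{\kappa_jf_j(u)}{u-u_j}\cos\theta_j.
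\end{equation}
Their $j$-th terms are analytic at $u=0$ and divisible by $u^{j+2}$. Hence $W$ and $\sigma$ are formal power series in $u$, of order at least 3, whose coefficients are trigonometric polynomials. By (\ref{key})
\begin{equation}
\label{dW}
  \partial_xW(x,u)=a(x,u)+\sigma(x,u)\,k(u).
\end{equation}
Thus all the poles of $\partial_xW$ are directed along the vector $k(u)$.
\medskip

{\it Proof of assertion (1)}. We put $S(x,y)=W(x,u(y))$. For $y=\Gamma(c,s)$ equation (\ref{dW}) gives
$$
  y+\partial_xS(x,y)=\Gamma\big(c,\,s+\sigma(x,c_1)\big)+a(x,c_1).
$$
The series $\sigma$ has no constant term, so we may substitute $s+\sigma$ for $s$ in the Taylor expansion of (\ref{defH}). The right-hand side does not depend on $s$. Therefore
$$
  H(x,\,y+\partial_xS)=E(c)=N(y),
$$
which is (\ref{HJ}). \qed

{\it Proof of assertion (4)}. If $u_j>0$ and $\operatorname{Re}u<0$, then $|u-u_j|\ge|u|$. By (\ref{eps1}) the series (\ref{W}) converge in the domain
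$$
  |\operatorname{Im}x_i|<1,\qquad \operatorname{Re}u<0,\qquad |u|<3r,
$$
and $|W|,|\sigma|\le\mu|u|^2$ there. For a point of $M$ with $c_1<0$ we put
$$
  \eta=\Gamma\big(c,\,s-\sigma(x,c_1)\big).
$$
Here $|s-\sigma|<2r$ and $u(\eta)=c_1$. The map $(x,c,s)\mapsto(x,c,s-\sigma)$ is an analytic embedding, and hence so is $(x,y)\mapsto(x,\eta)$. By (\ref{E}), (\ref{coord}) and (\ref{dW})
$$
  y=\eta+\partial_xS(x,\eta),\qquad H(x,y)=N(\eta).
$$
Finally we put $\xi=x+\partial_\eta S(x,\eta)$. For $u\in[-r,0)$ the Cauchy estimate in the disk of radius $|u|$ centered at $u$ gives $|\partial_u\partial_xW|\le C\mu|u|$ for real $x$, where $C$ depends only on $n$. Hence for small $\mu$ the map $x\mapsto\xi$ is a diffeomorphism of $\mT^n$ for each $\eta$. The embedding $(x,y)\mapsto(\xi,\eta)$ is symplectic because it has the generating function $\la x,\eta\ra+S(x,\eta)$. \qed

\section{Dynamics}
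\label{sec:dyn}

\subsection{Equations of motion}

\begin{lem}
\label{lem:motion}
Let $G$ be a Hamiltonian which in the coordinates (\ref{coord}) depends only on $c$, and let $w=\partial_yG$. Then along its trajectories
\begin{equation}
\label{motion}
  \dot c=0,\qquad
  \dot\theta_j=(c_1-u_j)\la b_j,w\ra,\qquad
  \dot s=-\sum_{j\ge1}\kappa_jf_j\la b_j,w\ra\sin\theta_j,
\end{equation}
where $b_j$ and $f_j$ are evaluated at $c_1$.
\end{lem}

{\it Proof}. The function $G(x,\Gamma(c,s)+a(x,c_1))$ does not depend on $s$ and $x$. Differentiation with respect to these variables gives
$$
  \la k,w\ra=0,\qquad
  \partial_xG=\sum_jf_j\la b_j,w\ra\,m_j\sin\theta_j.
$$
Since $\dot x=w$, the first equation and (\ref{key}) imply
$$
  \dot\theta_j=\la m_j,w\ra=(c_1-u_j)\la b_j,w\ra.
$$

Let $D$ be the Jacobi matrix of $\Gamma+a$ with respect to $(c,s)$. It is invertible, and its last column is $k$. By (\ref{coord})
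$$
  \dot y=D\binom{\dot c}{\dot s}-\sum_jf_j\,\dot\theta_j\,b_j\sin\theta_j.
$$
On the other hand, $\dot y=-\partial_xG$. Using (\ref{key}) once more, we find
$$
  D\binom{\dot c}{\dot s}
  =-\sum_jf_j\la b_j,w\ra\big(m_j-(c_1-u_j)b_j\big)\sin\theta_j
  =-\Big(\sum_j\kappa_jf_j\la b_j,w\ra\sin\theta_j\Big)k.
$$
All these series converge uniformly by (\ref{eps1}). The equations for $\dot c$ and $\dot s$ follow. \qed

Taking $G=c_i$, we see that $c_1,\ldots,c_{n-1}$ Poisson commute. They are independent because they form a part of a coordinate system. This proves assertion (2).

\subsection{Drift on resonant levels}

{\it Proof of assertion (3)}. We apply Lemma \ref{lem:motion} to $G=H$ on the invariant level $c_1=u_j$. On this level $\theta_j$ is a first integral. By (\ref{eps2}) the series
$$
  \sigma_j(x)=\sum_{l\ne j}\frac{\kappa_lf_l(u_j)}{u_j-u_l}\cos\theta_l
$$
converges uniformly on $\mT^n$, so its sum is bounded. By (\ref{motion}) its termwise derivative along a trajectory is
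$$
  -\sum_{l\ne j}\kappa_lf_l\la b_l,w\ra\sin\theta_l.
$$
This series also converges uniformly, and therefore equals $\dot\sigma_j$. Now (\ref{motion}) and (\ref{key}) give
\begin{equation}
\label{drift}
  \frac{d}{dt}(s-\sigma_j)=\kappa_j^2\,f_j(u_j)\,\la k'(u_j),w\ra\sin\theta_j.
\end{equation}

Suppose $\sin\theta_j\ne0$. This condition defines a dense subset of the level. As long as the trajectory stays in $M$, the right-hand side of (\ref{drift}) is bounded away from zero by (\ref{gamma}) and (\ref{w}), and so it keeps its sign. Since $s-\sigma_j$ is bounded on $M$, the trajectory leaves $M$ in finite time.

Along a subsequence $u_j\to0$ the points with $c=(u_j,0,\ldots,0)$, $s=0$ approach $\calT$. Hence $\calT$ is unstable. The proof of Theorem \ref{theo:ruled} is complete. \qed

\section{Construction of ruled functions}
\label{sec:ruled}

\subsection{Curves with many rational points}

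We need an interpolation argument which goes back to St\"ackel \cite{Sta}.

\begin{lem}
\label{lem:curve}
For any $v,v_1\in\mR^n$ and any integer $q\ge1$ there is a real entire curve
$$
  z(u)=v+u^qv_1+O(u^{q+1})
$$
such that $z(u)\in\mQ^n$ for all positive rational $u$.
\end{lem}

{\it Proof}. We enumerate the positive rationals as $u_1,u_2,\ldots$ and look for $z$ in the form
$$
  z(u)=v+u^qv_1+u^{q+1}\sum_{j\ge1}g_j\prod_{l<j}(u-u_l),\qquad g_j\in\mR^n.
$$
The value $z(u_j)$ depends only on $g_1,\ldots,g_j$, and $g_j$ enters with a nonzero scalar coefficient. Hence we can choose $g_j$ inductively so that $z(u_j)\in\mQ^n$ and the $j$-th term of the sum does not exceed $2^{-j}$ in the disk $|u|\le j$. \qed

\subsection{Proof of Theorem \ref{theo:main}}

Let $v$ satisfy (\ref{null}). If $Av\ne0$, we put $\ell_0=Av$ and $q=1$. If $Av=0$, we take any nonzero $\ell_0\in v^\perp$ and put $q=2$. In both cases $\la\ell_0,v\ra=0$.

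Choose $v_1$ with $\la v_1,\omega\ra=-1$, and let $k=z$ be the curve from Lemma \ref{lem:curve}. Then (\ref{R2}) holds, and all small positive rationals are resonant values. The curve
$$
  \ell(u)=\ell_0-\frac{\la\ell_0,k(u)\ra}{\la v,k(u)\ra}\,v
$$
satisfies $\ell(0)=\ell_0$ and $\la\ell(u),k(u)\ra=0$. By the implicit function theorem the equation $u=\la\ell(u),y\ra$ determines an analytic function
$$
  u(y)=\la\ell_0,y\ra+O_2(y).
$$
Its gradient is proportional to $\ell(u)$. Hence $u$ is a first integral of the vector field $V(y)=k(u(y))$.

We put $P(y)=\la\omega,y\ra+\frac12\la Ay,y\ra$. By the choice of $\ell_0$, $q$ and $v_1$,
\begin{equation}
\label{VP}
  \la V,\nabla P\ra=\la v+u^qv_1,\,\omega+Ay\ra+O_2(y)
  =\la Av,y\ra-u^q+O_2(y)=O_2(y).
\end{equation}
The field $V$ is transversal to $v^\perp$ at the origin. Let $N$ be its analytic first integral which coincides with $P$ on $v^\perp$. Any small $y$ is joined to $v^\perp$ by a trajectory of $V$ in time $O(|y|)$. Integrating (\ref{VP}) along this trajectory, we get $N=P+O_3(y)$.

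Thus $N$ is ruled and has the form (\ref{N}). It remains to apply Theorem \ref{theo:ruled}. \qed

\subsection{Proof of Theorem \ref{theo:quad}}

Choose $e_\pm\in\omega^\perp$ with $\la Ae_\pm,e_\pm\ra=\pm1$ and $\la Ae_+,e_-\ra=0$. Then $v=e_++e_-$ satisfies (\ref{null}). Since $\la Av,e_+\ra=1$, the vectors $Av$ and $\omega$ are linearly independent. Hence there is $v_1$ such that
$$
  \la Av,v_1\ra=0,\qquad \la\omega,v_1\ra=-1.
$$

The quadratic map
$$
  R(z)=2\la Ae,z\ra\,z-\la Az,z\ra\,e
$$
has rational coefficients and takes values in the cone $\la Ay,y\ra=0$. Any rational $z$ with $\la Ae,z\ra\ne0$ is a linear combination of $e$ and $R(z)$. Therefore rational points of the cone span $\mR^n$. Replacing $e$ by another such point if necessary, we may assume $\la Ae,v\ra\ne0$.

Let $z(u)$ be the curve from Lemma \ref{lem:curve} with $q=1$, and put
$$
  k(u)=\frac{R(z(u))}{2\la Ae,v\ra}.
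$$
Then $\la Ak,k\ra=0$, $k(0)=v$, and $k'(0)-v_1$ is proportional to $v$. Hence $\la k'(0),\omega\ra=-1$, so that (\ref{R2}) holds. All small positive rationals are resonant values.

By the implicit function theorem the equation
$$
  \la k(u),\,\omega+Ay\ra=0
$$
determines an analytic function $u(y)$ with $u(0)=0$. The same equation says that $\la k,\nabla N\ra=0$. The gradient $\nabla u$ is a nonzero multiple of $Ak(u)$, so $\la k,\nabla u\ra=0$. Thus $N$ is ruled, and Theorem \ref{theo:ruled} applies. \qed

\subsection{Proof of Proposition \ref{prop:chan}}

For small $y$ the form $N''(y)$ vanishes on exactly two lines in the plane $\nabla N(y)^\perp$, and these lines depend analytically on $y$. Passing to a subsequence, we may assume that the unit vectors along $m_j$ tend to a vector $v$. This vector satisfies (\ref{null}), and $Av\ne0$ because the form is nondegenerate on $\omega^\perp$. Let $V(y)$ be an analytic vector field which spans one of the two lines, with $V(0)=v$.

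Since $Av\ne0$, for large $j$ the surfaces $\Sigma_j=\{\la m_j,\nabla N\ra=0\}$ are, in a fixed neighborhood of the origin, analytic graphs over a common disk. They converge to the graph $\{\la v,\nabla N\ra=0\}$. By analytic continuation $\la N''m_j,m_j\ra=0$ on the whole of $\Sigma_j$. Hence on $\Sigma_j$ the field $V$ is proportional to $m_j$ and tangent to $\Sigma_j$. In particular, the surfaces $\Sigma_j$ are pairwise disjoint.

Let $g(y)\in\mR P^2$ be the direction of $V(y)$. The map $g$ is constant on each $\Sigma_j$. Therefore $dg(V)$ and all $2\times2$ minors of $dg$ vanish on these surfaces. On each line transversal to the graphs their zeros accumulate, so they vanish identically.

Differentiating the identity $\la V,\nabla N\ra=0$ at the origin, we obtain
\begin{equation}
\label{dV}
  \la dV(0)h,\omega\ra=-\la Av,h\ra,\qquad h\in\mR^3.
\end{equation}
Since $\la v,\omega\ra=0$ and $Av\ne0$, this implies $dg(0)\ne0$. Thus $g$ has constant rank 1. By the rank theorem, after multiplying $V$ by a nonvanishing function we have $V=k(u(y))$, where $u(0)=0$, $\nabla u(0)\ne0$, and $k$ projects to an immersed curve in $\mR P^2$. The equation $dg(V)=0$ now gives (\ref{R1}), while (\ref{dV}) gives (\ref{R2}) with $q=1$. The numbers $u(y^{(j)})$ are distinct resonant values which tend to $0$. \qed

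\section{An entire example}
\label{sec:entire}

{\it Proof of Theorem \ref{theo:global}}. Let $p_j/q_j$ run over the positive rationals in lowest terms. We put $\theta_j=q_jx_2-p_jx_1$, $\eps_j=e^{-(p_j+q_j)^2}$, and
$$
  K_0=y_1+y_2y_3+\frac12\sum_{i\ge4}y_i^2,\qquad
  K=K_0+\sum_j\eps_j\cos\theta_j,\qquad
  N=e^{K_0},\quad H=e^K.
$$
These functions are entire. The map
$$
  \nabla N=N\cdot(1,y_3,y_2,y_4,\ldots,y_n)
$$
is a diffeomorphism onto the half-space of vectors with positive first component. This gives (1).

For $\operatorname{Re}\eta_3<0$ we have $|q_j\eta_3-p_j|\ge1$. Hence the function
$$
  S(x,\eta)=-\sum_j\frac{\eps_j\sin\theta_j}{q_j\eta_3-p_j}
$$
is analytic in this domain, and $K(x,\eta+\partial_xS)=K_0(\eta)$. The corresponding symplectic map shifts $y_1$, $y_2$ and $x_3$ by functions of $x_1,x_2,y_3$, and preserves the other coordinates. Therefore it is a diffeomorphism of $\{y_3<0\}$. This gives (2).

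Each trajectory of $H$ is a trajectory of $K$ with time multiplied by a positive constant. The flow of $K$ is complete, and
$$
  \dot y_3=0,\qquad \dot\theta_l=q_ly_3-p_l,\qquad \dot y_2=\sum_l\eps_lq_l\sin\theta_l.
$$
If $y_3=p_j/q_j$, then $\dot\theta_j=0$ and $|\dot\theta_l|\ge1/q_j$ for $l\ne j$. Hence
$$
  y_2(t)=t\,\eps_jq_j\sin\theta_j+O(1).
$$
It follows that for any integer $L$ the open set of points whose forward trajectories reach the domain $|y_2|>L$ is dense in $\{y_3>0\}$. The intersection of these sets is residual. This gives (3). \qed

In this example ``residual'' cannot be replaced by ``almost all'': the series for $S$ converges for every Diophantine value of $y_3$, so almost every trajectory is bounded.

\end{document}
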